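\documentclass[a4paper, 10pt, parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern, amsmath, amssymb, amsthm, mathtools, geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\ure}{\mathrm{e}}
\newcommand{\uri}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defs}{\coloneqq}
\newcommand{\ol}{\overline}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\intom}{\int_\Omega}
\newcommand{\leb}[1]{L^{#1}(\Omega)}
\newcommand{\sob}[2]{W^{#1,#2}(\Omega)}
\newcommand{\sobn}{W_N^{2,2}(\Omega)}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

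\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Global solutions with large oscillations in a population model with both predator- and prey-taxis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
We consider the Neumann problem for the pursuit--evasion system
\begin{align*}\tag{$\star$}
  \begin{cases}
    u_t = D_1 \Delta u - \chi_1 \nabla \cdot (u \nabla v) + u(\lambda_1 - \mu_1 u + a_1 v) \\
    v_t = D_2 \Delta v + \chi_2 \nabla \cdot (v \nabla u) + v(\lambda_2 - \mu_2 v - a_2 u)
  \end{cases}
\end{align*}
in dimensions one to three and construct global classical solutions for which taxis is arbitrarily strong compared with diffusion.

Suppose first that there are no kinetic terms, that $D_1, D_2, \chi_1, \chi_2 > 0$ are arbitrary and that the domain is any box or a generic smooth domain. Then every pair of $W^{2,2}$ functions satisfying the boundary conditions, however large, launches a global classical solution once a sufficiently large constant is added to it. The proof averages out the Schr\"odinger-type oscillations caused by the two taxis terms. What remains is a three-wave system, whose global regularity we deduce from incidence geometry.

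With kinetic terms, and in every smooth bounded domain, the coexistence state attracts all compatible data in a $W^{4,2}$ neighbourhood which does not depend on $D_1, D_2 \in [0,1]$. This covers the model without any diffusion and, by scaling, oscillations proportional to the size of the populations.

\textbf{AMS Classification (2020):} 35K51 (primary); 35B34, 35B35, 52C10, 92D25 (secondary)
\end{abstract}

\section{Introduction}
Predators of density $u$ chasing a fleeing prey of density $v$ can be modelled by
\begin{align}\label{prob}
  \begin{cases}
    u_t = D_1 \Delta u - \chi_1 \nabla \cdot (u \nabla v) + u(\lambda_1 - \mu_1 u + a_1 v) & \text{in $\Omega \times (0, \infty)$}, \\
    v_t = D_2 \Delta v + \chi_2 \nabla \cdot (v \nabla u) + v(\lambda_2 - \mu_2 v - a_2 u) & \text{in $\Omega \times (0, \infty)$}, \\
    \partial_\nu u = \partial_\nu v = 0 & \text{on $\partial \Omega \times (0, \infty)$}, \\
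    u(\cdot, 0) = u_0, \ v(\cdot, 0) = v_0 & \text{in $\Omega$}.
  \end{cases}
\end{align}
Systems of this kind were proposed by Tsyganov, Brindley, Holden and Biktashev \cite{TBHB03, TBHB04}, who included the taxis terms in addition to or instead of diffusion and numerically found waves behaving much like solitons.

Since both equations contain cross-diffusion, scalar regularity theory does not apply. For large data, Tao and Winkler \cite{TW21, TW22} obtained global weak solutions in one dimension, and Fuest \cite{Fuest22} did so in higher dimensions for variants with nonlinear diffusion and saturated taxis.

Global classical solutions were first constructed by Fuest \cite{Fuest20}, in dimensions $n \le 3$ and for data close to a homogeneous steady state. Wang and Wang \cite{WW} treated sufficiently small taxis coefficients (with a mortality term for the predators), and Jin and Wang \cite{JW} small data in the whole space. In these three works the nonlinear part of the taxis terms is absorbed by diffusion. In \cite{Fuest20}, for instance, the deviation from the steady state has to be small in $\leb\infty$ compared with $D_i/\chi_i$. The admissible set of data therefore shrinks to a point in the taxis-dominated regime for which the model was designed.

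\paragraph{Main results.}
We show that diffusion need not dominate. As in \cite{Fuest20}, we consider separately the cases
\begin{align}\label{H1}\tag{H1}
  \lambda_1 = \lambda_2 = \mu_1 = \mu_2 = a_1 = a_2 = 0
\end{align}
and, restricting ourselves to coexistence,
\begin{align}\label{H2}\tag{H2}
  \lambda_1, \lambda_2 \ge 0, \quad \mu_1, \mu_2, a_1, a_2 > 0 \quad \text{and} \quad \lambda_2 \mu_1 > \lambda_1 a_2.
\end{align}
We write $\ol\varphi$ for the mean of $\varphi$ and $\sobn \defs \{\varphi \in \sob22 : \partial_\nu \varphi = 0 \text{ on } \partial\Omega\}$. A \emph{box} is a product of bounded open intervals. A domain with Neumann eigenvalues $0 = \kappa_0 < \kappa_1 \le \kappa_2 \le \dots$ is called \emph{nonresonant} if $\kappa_j + \kappa_k \ne \kappa_l$ for all $j, k, l \ge 1$.

\begin{theorem}\label{th:large}
  Let $\Omega \subset \R^n$, $n \in \{1,2,3\}$, be a box or a smooth, bounded, nonresonant domain, let $D_1, D_2, \chi_1, \chi_2 > 0$ and assume \eqref{H1}. For every $R \ge 1$ there are $M_0, C, \sigma > 0$ with the following property: If $u_0, v_0 \in \sobn$ satisfy $\ol u_0, \ol v_0 \ge M_0$,
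  \begin{align}\label{eq:data}
    \|u_0 - \ol u_0\|_{\sob22} + \|v_0 - \ol v_0\|_{\sob22} \le R
    \quad \text{and} \quad
    \frac1R \le \frac{\ol u_0}{\ol v_0} \le R,
  \end{align}
  then \eqref{prob} has a unique global classical solution
  $(u, v) \in (C^0([0,\infty); \sobn) \cap C^\infty(\ol\Omega \times (0,\infty)))^2$.
  It is positive and fulfills
  \begin{align*}
    \|u(\cdot,t) - \ol u_0\|_{\sob22} + \|v(\cdot,t) - \ol v_0\|_{\sob22} \le C \ure^{-\sigma t} \qquad \text{for all $t \ge 0$}.
  \end{align*}
\end{theorem}

Thus, for any $\varphi, \psi \in \sobn$, the data $(\varphi + M, \psi + M)$ launch a global classical solution for all large $M$. Every box is allowed, including the highly resonant square and cube, and so are most smooth domains:

\begin{prop}\label{prop:generic}
  Let $\Omega \subset \R^n$, $n \in \{2,3\}$, be a smooth, bounded domain. The embeddings $\Theta$ for which $\Theta(\Omega)$ is nonresonant form a residual subset of the space of smooth embeddings $\ol\Omega \to \R^n$, equipped with the $C^\infty$ topology.
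\end{prop}

Under \eqref{H2}, the domain is arbitrary and diffusion can be dispensed with altogether. We call $u_0, v_0 \in \sob42 \cap \sobn$ \emph{compatible} if the right-hand sides of the two differential equations in \eqref{prob}, evaluated at $(u_0, v_0)$, belong to $\sobn$. For example, this holds if $u_0$ and $v_0$ are constant near $\partial\Omega$.

\begin{theorem}\label{th:uniform}
  Let $\Omega \subset \R^n$, $n \in \{1,2,3\}$, be a smooth, bounded domain, let $\chi_1, \chi_2 > 0$, assume \eqref{H2} and denote the positive constant steady state by $(u_\star, v_\star)$. There are $\eps, C, \sigma > 0$ such that for all $D_1, D_2 \in [0,1]$ and all compatible $u_0, v_0$ with
  \begin{align*}
    \|u_0 - u_\star\|_{\sob42} + \|v_0 - v_\star\|_{\sob42} < \eps,
  \end{align*}
  problem \eqref{prob} has a unique positive solution $(u,v) \in (C^{2,1}(\ol\Omega \times [0,\infty)))^2$. It fulfills
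  \begin{align*}
    \|u(\cdot,t) - u_\star\|_{\sob42} + \|v(\cdot,t) - v_\star\|_{\sob42} \le C \ure^{-\sigma t} \qquad \text{for all $t \ge 0$}.
  \end{align*}
\end{theorem}

Applying this to $\frac1M (u,v)(\cdot, \frac tM)$, whose diffusivities are $\frac{D_1}M$ and $\frac{D_2}M$, we again obtain large solutions.

\begin{cor}\label{cor:large}
  In the setting of Theorem~\ref{th:uniform}, let $D_1, D_2 \ge 0$ and $M \ge \max\{1, D_1, D_2\}$, and replace $\lambda_i$ by $M\lambda_i$ in \eqref{prob}. Then all compatible data with $\|u_0 - M u_\star\|_{\sob42} + \|v_0 - M v_\star\|_{\sob42} < \eps M$ launch global classical solutions converging to $(M u_\star, M v_\star)$.
\end{cor}

\begin{remark}
  In Theorem~\ref{th:large} and Corollary~\ref{cor:large}, the oscillation of the data may exceed $D_i/\chi_i$ by any factor. It is still small compared with the mean densities. We do not decide whether classical solutions in dimensions $n \le 3$ are global for all data.
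\end{remark}

\paragraph{Main ideas.}
As noticed in \cite{TBHB04}, the linearized taxis terms form a Schr\"odinger operator. For $\chi_1 = \chi_2 = 1$ and \eqref{H1}, a suitable complex combination $w$ of $u - \ol u_0$ and $v - \ol v_0$ solves
\begin{align*}
  w_t = \uri M \Delta w + \text{diffusion} + \text{quadratic terms of second order}, \qquad M = \sqrt{\ol u_0 \ol v_0}.
\end{align*}
We let $M \to \infty$ and use the filtering method of Schochet \cite{Schochet}, following the strategy of Babin, Mahalov and Nicolaenko for rotating fluids \cite{BMN} (see \cite{KTZ} for other dissipative equations with large dispersion). In contrast to the fluid equations, \eqref{prob} is quasilinear, and its quadratic terms are too large to be absorbed by diffusion. Section~\ref{sec:est} shows that their leading parts cancel in the derivative of
\begin{align*}
  \intom \frac{|\Delta u|^2}{u} + \intom \frac{|\Delta v|^2}{v}.
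\end{align*}

In the limit, only triples of modes with $\kappa_j + \kappa_k = \kappa_l$ interact, and these interactions conserve the $L^2$ norm. In Section~\ref{sec:res} we prove that the limit system stays regular if the associated trilinear form is bounded on $\ell^2$ up to one logarithm. That a full logarithm can be afforded is known for hyperdissipative fluids \cite{BMR}. We use a Fourier weight adapted to the size of the data, in the spirit of the moduli of continuity in \cite{KNV}.

In a box, resonances correspond to pairs of perpendicular lattice vectors. Decoupling \cite{BD} loses a small power of the frequency here, which is too much for our argument. In Section~\ref{sec:count} we obtain the logarithmic bound for arbitrary finite subsets of $\R^3$ from the incidence theorems of Szemer\'edi--Trotter and Rudnev. Incidence geometry was used for sharp Strichartz estimates on the two-dimensional torus by Herr and Kwak \cite{HK}. For the cube, the bound we need would also follow from the endpoint Strichartz estimate in the recent preprint \cite{Wei}, on which we do not rely. Theorem~\ref{th:large} is proved in Section~\ref{sec:proof}.

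For Theorem~\ref{th:uniform}, diffusion cannot even be used to absorb terms of first order. It turns out that the linearization of \eqref{prob} at any positive state $(u,v)$ loses no derivative in the norm whose square is
\begin{align*}
  \intom \sqrt{\frac vu}\, p^2 + \intom \sqrt{\frac uv}\, q^2.
\end{align*}
Related weights are known for one-dimensional quasilinear Schr\"odinger equations \cite{LP}; here they work in every dimension. In Section~\ref{sec:uniform} we apply this to $(u_{tt}, v_{tt})$ and treat the kinetic terms by a nonlocal version of the cancellation found in \cite{Fuest20}. The appendix contains the proof of Proposition~\ref{prop:generic}.

\section{Preliminaries}
\paragraph{Local existence.}
We start from the following known result.

\begin{lemma}\label{lm:local}
  Let $\Omega \subset \R^n$, $n \le 3$, be a box or a smooth, bounded domain, let $D_1, D_2, \chi_1, \chi_2 > 0$, assume \eqref{H1} or \eqref{H2} and let $u_0, v_0 \in \sobn$ be nonnegative. Then \eqref{prob} has a unique maximal classical solution, with nonnegative components in $C^0([0,\tmax); \sobn) \cap C^\infty(\ol\Omega \times (0,\tmax))$. If $\tmax < \infty$, it is unbounded in $\sob22$.
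\end{lemma}
\begin{proof}
  For smooth domains, this is \cite[Lemma~2.1]{Fuest20} with $p = 4$. It rests on Amann's theory \cite{Amann}, which gives uniqueness even among weak $W^{1,4}$ solutions. In a box, the even periodic extensions of the data are $W^{2,2}$ functions on a flat torus. The same theory applies there, and the reflection symmetries persist by uniqueness.
\end{proof}

\paragraph{Fixing parameters.}
Passing to $(\chi_2 u, \chi_1 v)$ preserves \eqref{H1} and \eqref{H2} and only changes constants in our theorems. Hence we assume $\chi_1 = \chi_2 = 1$ from now on. We write $X \lesssim Y$ if $X \le CY$, with the dependencies of $C$ specified in each section, and $z^*$ for the complex conjugate of $z$.

\paragraph{Spectral norms.}
Let $(e_k)_{k \ge 0}$ be a real orthonormal basis of $\leb2$ consisting of Neumann eigenfunctions, $-\Delta e_k = \kappa_k e_k$. In a box we take products of cosines. We identify a function $\varphi$ of mean zero with the sequence $(\varphi_k)_{k \ge 1} = (\intom \varphi e_k)_{k \ge 1}$ and set
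\begin{align*}
  [\varphi]_s^2 \defs \sum_{k \ge 1} \kappa_k^s |\varphi_k|^2.
\end{align*}
For such $\varphi \in \sobn$, the norm $[\varphi]_2 = \|\Delta\varphi\|_{\leb2}$ is equivalent to that of $\sob22$, and $[\varphi]_3 = \|\nabla\Delta\varphi\|_{\leb2}$. As $n \le 3$, Sobolev's embedding theorem and elliptic regularity yield $C > 0$ with
\begin{align}\label{eq:embed}
  \|\varphi\|_{\leb\infty} + \|\nabla\varphi\|_{\leb4} \le C [\varphi]_{7/4}
  \quad \text{and} \quad
  \|D^2\varphi\|_{\leb4} \le C [\varphi]_{11/4}.
\end{align}

\section{Estimates within $[0, T_K)$}\label{sec:est}
In this section we assume \eqref{H1} and $D_1, D_2 > 0$, fix $R \ge 1$ and consider data satisfying \eqref{eq:data} whose means are so large that the data are positive. The means of $u$ and $v$ are conserved. We put
\begin{align*}
  M \defs \sqrt{\ol u_0 \ol v_0}, \qquad
  \theta \defs \sqrt{\ol u_0 / \ol v_0}, \qquad
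  w \defs \theta^{-\frac12}(u - \ol u_0) + \uri\, \theta^{\frac12}(v - \ol v_0).
\end{align*}
The real and imaginary parts $P, Q$ of $w$ solve
\begin{align*}
  P_t = D_1 \Delta P - M \Delta Q - \theta^{-\frac12} \nabla\cdot(P \nabla Q), \qquad
  Q_t = D_2 \Delta Q + M \Delta P + \theta^{\frac12} \nabla\cdot(Q \nabla P).
\end{align*}
With $d \defs \frac{D_1 + D_2}2$, $d' \defs \frac{D_1 - D_2}2$ and $\omega \defs \frac14(\theta^{1/2} + \uri\,\theta^{-1/2})$, this becomes
\begin{align}\label{eq:w}
  w_t = (\uri M + d) \Delta w + d' \Delta w^*
  + \omega \nabla\cdot(w \nabla w - w^* \nabla w^*)
  + \omega^* \nabla\cdot(w \nabla w^* - w^* \nabla w).
\end{align}
By \eqref{eq:data}, there is $R_1 \ge 1$, depending only on $R$ and $\Omega$, such that $|\omega|$, $[w(\cdot,0)]_{7/4}$ and $[w(\cdot,0)]_2$ are at most $R_1$. For $K > R_1$ we define
\begin{align*}
  T_K \defs \sup\{\, T \in (0,\tmax) : [w(\cdot,t)]_{7/4} < K \text{ for all } t \in [0,T] \,\} > 0.
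\end{align*}
Constants in this section may depend on $\Omega, D_1, D_2, R$ and $K$, but not on $M$ or the data. The basic cancellation is the following.

\begin{lemma}\label{lm:identity}
  Abbreviate
  \begin{align*}
    \Phi \defs u \nabla \frac{\Delta u}{u}, \qquad
    \Psi \defs v \nabla \frac{\Delta v}{v}, \qquad
    r_\pm \defs \Delta u \nabla v - \Delta v \nabla u \pm \nabla(\nabla u \cdot \nabla v).
  \end{align*}
  At all times in $(0,\tmax)$ at which $u$ and $v$ are positive in $\ol\Omega$,
  \begin{align*}
    &\frac12 \ddt \intom \left( \frac{|\Delta u|^2}{u} + \frac{|\Delta v|^2}{v} \right)
    + D_1 \intom \frac{|\Phi|^2}{u} + D_2 \intom \frac{|\Psi|^2}{v} \\
    &\qquad = \intom \Phi \cdot \left( \frac{\Delta v \nabla v}{v} - \frac{r_-}{u} \right)
    - \intom \Psi \cdot \left( \frac{\Delta u \nabla u}{u} + \frac{r_+}{v} \right).
  \end{align*}
\end{lemma}
\begin{proof}
  The normal components of $\nabla u_t$ and $D_1 \nabla u - u \nabla v$ vanish on $\partial\Omega$. Two integrations by parts therefore give
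  \begin{align*}
    \frac12 \ddt \intom \frac{|\Delta u|^2}{u}
    &= \intom \frac{\Delta u}{u} \Delta u_t - \frac12 \intom \left(\frac{\Delta u}{u}\right)^2 u_t \\
    &= -\intom \frac{\Phi}{u} \cdot \left( \nabla u_t - \frac{\Delta u}{u} (D_1 \nabla u - u \nabla v) \right)
    = -\intom \frac{\Phi}{u} \cdot \left( D_1 \Phi - u \nabla\Delta v + r_- \right).
  \end{align*}
  In the same way,
  \begin{align*}
    \frac12 \ddt \intom \frac{|\Delta v|^2}{v} = -\intom \frac{\Psi}{v} \cdot \left( D_2 \Psi + v \nabla\Delta u + r_+ \right).
  \end{align*}
  We insert $\nabla\Delta u = \Phi + \frac{\Delta u \nabla u}{u}$ and $\nabla\Delta v = \Psi + \frac{\Delta v \nabla v}{v}$ and add. The terms $\pm\intom \Phi\cdot\Psi$ cancel.
\end{proof}

Multiplied by $M$, this identity only has coefficients which stay bounded as $M \to \infty$. Thus no smallness of $K$ is needed in

\begin{lemma}\label{lm:bounds}
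  For each $K > R_1$ there are $M_1, C, \sigma > 0$ such that, if $M \ge M_1$, then $u, v \ge 1$ and
  \begin{align*}
    [w(\cdot,t)]_2 \le C \ure^{-\sigma t} \quad \text{in $[0,T_K)$}
    \qquad \text{as well as} \qquad
    \int_0^{T_K} [w(\cdot,t)]_3^2 \,\mathrm{d}t \le C.
  \end{align*}
\end{lemma}
\begin{proof}
  By \eqref{eq:embed}, we can choose $M_1$ so large that $1 \le \frac12 \ol u_0 \le u \le 2 \ol u_0$ and $1 \le \frac12 \ol v_0 \le v \le 2 \ol v_0$ in $[0,T_K)$. There, $\frac Mu$ and $\frac Mv$ lie between two positive constants. Hence
  \begin{align*}
    H \defs M \intom \left( u \log\frac{u}{\ol u_0} - u + \ol u_0 + v \log\frac{v}{\ol v_0} - v + \ol v_0 \right)
    \quad \text{and} \quad
    Y \defs M \intom \left( \frac{|\Delta u|^2}{u} + \frac{|\Delta v|^2}{v} \right)
  \end{align*}
  are comparable to $[w]_0^2$ and $[w]_2^2$, respectively. Both are continuous up to $t = 0$. The usual entropy identity and Poincar\'e's inequality provide $c_1 > 0$ with
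  \begin{align*}
    H' = -M \intom \left( D_1 \frac{|\nabla u|^2}{u} + D_2 \frac{|\nabla v|^2}{v} \right) \le -c_1 H,
  \end{align*}
  so that $[w]_0^2 \lesssim \ure^{-c_1 t}$ in $[0,T_K)$.

  After multiplication by $M$, the right-hand side in Lemma~\ref{lm:identity} is $\lesssim \intom (|\Phi| + |\Psi|) |\nabla w| |D^2 w|$. Moreover, $|\nabla\Delta w| \lesssim |\Phi| + |\Psi| + |\nabla w| |D^2 w|$. By Young's inequality and \eqref{eq:embed}, there is thus $c_2 > 0$ with
  \begin{align*}
    Y' + 2 c_2 [w]_3^2 \lesssim \intom |\nabla w|^2 |D^2 w|^2 \lesssim K^2 [w]_{11/4}^2 \le K^2 [w]_0^{1/6} [w]_3^{11/6}
    \qquad \text{in $(0,T_K)$}.
  \end{align*}
  Using Young's inequality once more, we arrive at $Y' + c_2 [w]_3^2 \lesssim [w]_0^2 \lesssim \ure^{-c_1 t}$. Since $Y \lesssim [w]_3^2$, both estimates follow.
\end{proof}

\section{The resonant system}\label{sec:res}
Let
\begin{align*}
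  \mc R \defs \{\, (j,k,l) \in \N^3 : \kappa_j + \kappa_k = \kappa_l \,\}
  \quad \text{and} \quad
  \gamma_{jkl} \defs \intom e_j e_k e_l,
\end{align*}
where $\N = \{1, 2, \dots\}$. In Section~\ref{sec:proof}, averaging will turn \eqref{eq:w} into
\begin{align}\label{eq:res}
  z_l' = -d \kappa_l z_l
  - \frac{\omega \kappa_l}{2} \sum_{j,k:\, (j,k,l) \in \mc R} \gamma_{jkl} z_j z_k
  + \omega^* \kappa_l \sum_{j,k:\, (l,k,j) \in \mc R} \gamma_{jkl} z_j z_k^*,
  \qquad l \in \N.
\end{align}
We put $\Lambda(\kappa) \defs 1 + \log\frac{\kappa}{\kappa_1}$ and $\Lambda_l \defs \Lambda(\kappa_l)$, and study \eqref{eq:res} under the hypothesis that there is $C_\Omega > 0$ with
\begin{align}\label{R}\tag{R}
  \sum_{(j,k,l) \in \mc R} \frac{|\gamma_{jkl}|}{\Lambda_l} f_j g_k h_l \le C_\Omega \|f\|_{\ell^2} \|g\|_{\ell^2} \|h\|_{\ell^2}
  \qquad \text{for all nonnegative $f, g, h \in \ell^2$}.
\end{align}
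This is trivial in nonresonant domains and will be verified for boxes in the next section. We first construct a weight which is almost constant over a long range of frequencies but eventually grows like $\kappa^{7/4}$.

\begin{lemma}\label{lm:weight}
  For $\delta > 0$, let $m \colon [\kappa_1, \infty) \to [1,\infty)$ solve
  \begin{align*}
    \kappa m'(\kappa) = m(\kappa) \min\left\{ \frac74, \frac{\delta \sqrt{m(\kappa)}}{\Lambda(\kappa)} \right\}, \qquad m(\kappa_1) = 1,
  \end{align*}
  and write $m_l \defs m(\kappa_l)$. Then $c_\delta \kappa^{7/4} \le m(\kappa) \le (\kappa/\kappa_1)^{7/4}$ for some $c_\delta > 0$. Moreover, with an absolute constant $C_0$,
  \begin{align*}
    0 \le \kappa_l m_l - \kappa_j m_j - \kappa_k m_k \le \frac{C_0 \delta}{\Lambda_l} \sqrt{m_j} \sqrt{\kappa_k m_k} \sqrt{\kappa_l m_l}
    \qquad \text{for all $(j,k,l) \in \mc R$ with $\kappa_j \le \kappa_k$}.
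  \end{align*}
\end{lemma}
\begin{proof}
  The function $m$ increases while $\kappa^{-7/4} m$ does not, which gives the upper bound. Regard $m$ as a function of $\Lambda$. If $\delta\sqrt m / \Lambda < \frac74$ for all $\Lambda \ge 2$, then $m^{-1/2}$ would have the nonintegrable derivative $-\frac{\delta}{2\Lambda}$ there and become negative. So $\delta \sqrt m / \Lambda \ge \frac74$ at some $\Lambda \ge 2$. At every such point, the logarithmic derivative of $\sqrt m / \Lambda$ equals $\frac78 - \frac1\Lambda > 0$. Hence the inequality persists, and $\kappa^{-7/4} m$ is eventually a positive constant.

  Now let $r \defs \kappa_l / \kappa_j \ge 2$. On $[\kappa_j, \kappa_l]$ we have $m'(\kappa) \le \delta m_l^{3/2} / (\kappa \Lambda_j)$, so that
  \begin{align*}
    0 \le \kappa_l m_l - \kappa_j m_j - \kappa_k m_k
    = \kappa_k (m_l - m_k) + \kappa_j (m_l - m_j)
    \le \frac{\delta \kappa_j m_l^{3/2} (1 + \log r)}{\Lambda_j}.
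  \end{align*}
  Since $\Lambda_l \le (1 + \log r) \Lambda_j$ and $\sqrt{m_l} \le r^{7/8} \sqrt{m_j}$, this is at most
  $\delta r^{-1/8} (1 + \log r)^2 \Lambda_l^{-1} \sqrt{m_j}\, \kappa_l m_l$.
  Finally, $\kappa_l \le 2\kappa_k$ implies $\kappa_l m_l \le 2^{11/4} \kappa_k m_k$.
\end{proof}

Choosing $\delta$ according to the size of the data yields a Lyapunov functional.

\begin{lemma}\label{lm:res}
  Assume \eqref{R}. There is $K_0 \ge R_1$, depending only on $R_1$, $d$ and $\Omega$, with the following property: Let $T > 0$, $|\omega| \le R_1$ and let $z$ be a solution of \eqref{eq:res} on $[0,T]$ with absolutely continuous components such that
  \begin{align*}
    [z(0)]_{7/4} \le R_1, \qquad \sup_{t \in [0,T]} [z(t)]_2 < \infty \qquad \text{and} \qquad \int_0^T [z(t)]_3^2 \,\mathrm{d}t < \infty.
  \end{align*}
  Then $[z(t)]_{7/4} \le K_0$ for all $t \in [0,T]$.
\end{lemma}
\begin{proof}
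  With $m$ as in Lemma~\ref{lm:weight}, let $E \defs \sum_l m_l |z_l|^2$ and $S \defs \sum_l \kappa_l m_l |z_l|^2$. For $(j,k,l) \in \mc R$, the quantity $\Lambda_l \kappa_l m_l$ is bounded by a multiple of $\max\{\kappa_j, \kappa_k\}^{3/2} \kappa_l^{3/2}$. By \eqref{R}, the series $\sum_{\mc R} \kappa_l m_l |\gamma_{jkl} z_j z_k z_l|$ is thus bounded by a multiple of $[z]_0 [z]_3^2$, which is integrable in time.

  We may therefore multiply \eqref{eq:res} by $m_l z_l^*$, take real parts, sum over $l$ and symmetrize the last term. This shows that $E$ is absolutely continuous with
  \begin{align*}
    \frac12 E' + d S = -\frac12 \sum_{(j,k,l) \in \mc R} (\kappa_l m_l - \kappa_j m_j - \kappa_k m_k)\, \gamma_{jkl} \operatorname{Re}(\omega z_j z_k z_l^*).
  \end{align*}
  By the symmetry in $j$ and $k$, Lemma~\ref{lm:weight} and \eqref{R}, the right-hand side is at most $C_0 C_\Omega R_1 \delta \sqrt E\, S$. As $\sqrt{E(0)} \le \kappa_1^{-7/8} R_1$ regardless of $\delta$, we fix $\delta > 0$ with $C_0 C_\Omega R_1^2 \kappa_1^{-7/8} \delta < d$. A continuity argument then shows that $E$ is nonincreasing, and hence $c_\delta [z(t)]_{7/4}^2 \le E(0)$.
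\end{proof}

\section{Counting resonances in boxes}\label{sec:count}
Constants in this section are absolute, except in Lemma~\ref{lm:box}. We use two incidence bounds.
\begin{itemize}
  \item (Szemer\'edi--Trotter \cite{ST}) There are $\lesssim (xy)^{2/3} + x + y$ incidences between $x$ points and $y$ lines in the real projective plane. By generic projection, the same holds in $\R^3$.
  \item (Rudnev \cite{Rudnev}, in dual form) There are $\lesssim y(\sqrt x + k)$ incidences between $x$ points and $y \ge x$ planes in real projective three-space, if at most $k$ of the points are collinear.
\end{itemize}
The next lemma describes the incidences in excess of the main term in Rudnev's bound.

\begin{lemma}\label{lm:structure}
  Let $\mc P$ be a set of $x$ points and $\Pi$ a set of $y$ planes in projective three-space. There are lines $L_s$, pairwise disjoint sets $\mc P_s \subset \mc P \cap L_s$ and pairwise disjoint sets $\Pi_s \subset \{\pi \in \Pi : L_s \subset \pi\}$ such that the number of incidences outside of $\bigcup_s \mc P_s \times \Pi_s$ is $\lesssim \sqrt{xy \max\{x,y\}}$.
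\end{lemma}
\begin{proof}
  The statement is self-dual, so we may assume $x \le y$. As long as some line $L_s$ contains more than $\sqrt x$ of the remaining points, we remove all of these and call them $\mc P_s$. This produces at most $\sqrt x$ distinct lines. By Rudnev's theorem, the points left over take part in $\lesssim y \sqrt x$ incidences.

  A plane not containing $L_s$ meets $\mc P_s$ at most once, which accounts for at most $y \sqrt x$ further incidences. Each $L_s$ lies in at most $\sqrt x$ planes containing a second one of the lines, which accounts for at most $\sqrt x \sum_s |\mc P_s| \le y \sqrt x$ incidences. It remains to let $\Pi_s$ consist of the planes in $\Pi$ which contain $L_s$ and none of the other lines.
\end{proof}

We can now prove the central estimate. It uses no arithmetic structure of the supports.

\begin{lemma}\label{lm:trilinear}
  Let $J \in \N$ and let $f, g, h \colon \R^3 \setminus \{0\} \to [0,\infty)$ each be supported on fewer than $2^J$ points. Then
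  \begin{align*}
    \sum_{\xi \perp \eta} f(\xi) g(\eta) h(\xi + \eta) \lesssim J \|f\|_{\ell^2} \|g\|_{\ell^2} \|h\|_{\ell^2}.
  \end{align*}
\end{lemma}
\begin{proof}
  We normalize the three norms to one. Below, $a, b, c, \alpha, \beta$ range over $\{1, 2, 4, \dots\}$. Order the support of $f$ by decreasing values, let $A_a$ consist of the points with rank in $[a, 2a)$ and put $F_a \defs \sqrt a \max_{A_a} f$ (zero if $A_a$ is empty). Then
  \begin{align*}
    |A_a| \le a, \qquad F_a \le 1, \qquad \sum_a F_a^2 \le 2 \qquad \text{and hence} \qquad \sum_a F_a \le \sqrt{2J}.
  \end{align*}
  Define $B_b, G_b$ and $C_c, H_c$ likewise for $g$ and $h$. We split the sum according to which of $a, b, c$ is largest. As $f$ and $g$ play symmetric roles, it suffices to show that
  \begin{align}
    \sum_{b \ge \max\{a,c\}} \ \sum_{\substack{\xi \in A_a,\, \eta \in B_b \\ \xi \perp \eta,\ \xi + \eta \in C_c}} g(\eta) &\lesssim \sqrt{ac} \qquad \text{for all $a, c$}, \label{eq:case1} \\
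    \sum_{c \ge \max\{a,b\}} \ \sum_{\substack{\xi \in A_a,\, \eta \in B_b \\ \xi \perp \eta,\ \xi + \eta \in C_c}} h(\xi + \eta) &\lesssim \sqrt{ab} \qquad \text{for all $a, b$}. \label{eq:case2}
  \end{align}
  Indeed, multiplying by $F_a H_c / \sqrt{ac}$ and $F_a G_b / \sqrt{ab}$, respectively, and summing gives the factor $J$.

  \emph{Proof of \eqref{eq:case1}.}
  With $\zeta = \xi + \eta$, the relation $\xi \perp \eta$ says that $\zeta$ lies in the plane $\pi_\xi \defs \{x : x \cdot \xi = |\xi|^2\}$. Distinct $\xi$ give distinct planes. We apply Lemma~\ref{lm:structure} to $\mc P = C_c$ and $\Pi = \{\pi_\xi : \xi \in A_a\}$. Since $g \le \max\{a,c\}^{-1/2}$ in \eqref{eq:case1}, the incidences outside of $\bigcup_s \mc P_s \times \Pi_s$ contribute $\lesssim \sqrt{ac}$.

  If $\mc P_s \times \Pi_s$ is not empty, then $L_s$ is an affine line. Its direction $e$ is perpendicular to each $\xi$ with $\pi_\xi \in \Pi_s$, so $\eta \cdot e = \zeta \cdot e$ determines $\zeta \in L_s$. Hence $(\zeta, \pi_\xi) \mapsto \eta$ is injective on $\mc P_s \times \Pi_s$. By the Cauchy--Schwarz inequality, the remaining incidences contribute at most $\sum_s \sqrt{|\mc P_s| |\Pi_s|} \le \sqrt{ac}$.

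  \emph{Proof of \eqref{eq:case2}.}
  For a line $L$ through the origin, let $a_L \defs |A_a \cap L|$ and $b_L \defs |B_b \cap L|$. Among the lines through the origin perpendicular to $L$, choose $\sigma(L)$ with $a_{\sigma(L)}$ maximal and $\tau(L)$ with $b_{\tau(L)}$ maximal. We sort the pairs $(\xi, \eta)$ by $(L, L') = (\R\xi, \R\eta)$.

  Addition is injective on $L \times L^\perp$. Therefore the pairs with $L = \sigma(L')$ contribute at most
  \begin{align*}
    \sum_L \Big( a_L \sum_{L' :\, \sigma(L') = L} b_{L'} \Big)^{1/2} \le \sqrt{ab}.
  \end{align*}
  The same bound holds for those with $L' = \tau(L)$.

  We group all other perpendicular pairs $(L, L')$ by requiring $\alpha \le a_L < 2\alpha$ and $\beta \le b_{L'} < 2\beta$, where $\alpha \le a$ and $\beta \le b$. Let $I$ be the number of pairs in such a group, and let $p_\alpha$ and $q_\beta$ be the numbers of lines with $a_L \ge \alpha$ and $b_L \ge \beta$, respectively. Then $\sum_\alpha \alpha p_\alpha \le 2a$ and $\sum_\beta \beta q_\beta \le 2b$. We claim that
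  \begin{align}\label{eq:I}
    I \lesssim (p_\alpha q_\beta)^{2/3} \le \left( \frac{ab}{\alpha\beta} \right)^{2/3}.
  \end{align}
  The distinct lines $L$ and $\sigma(L')$ are both counted by $p_\alpha$ and together determine $L'$. Thus $I \le p_\alpha^2$, and likewise $I \le q_\beta^2$. This proves \eqref{eq:I} if $q_\beta \ge p_\alpha^2$ or $p_\alpha \ge q_\beta^2$. Otherwise $p_\alpha + q_\beta \le 2 (p_\alpha q_\beta)^{2/3}$, and \eqref{eq:I} follows from the Szemer\'edi--Trotter theorem, because $L \perp L'$ is a point--line incidence in the projective plane.

  The group contains at most $4\alpha\beta I$ pairs $(\xi, \eta)$. Each gives an incidence between the point $\xi + \eta$ and the line $\xi + L'$. There are at most $2\alpha I$ such lines, and the incidence determines the pair, since $\xi$ is the point of the line closest to the origin. We may equally use the at most $2\beta I$ lines $\eta + L$. With $\mu \defs \min\{\alpha, \beta\}$, a second application of the Szemer\'edi--Trotter theorem shows that the number of pairs with $\xi + \eta \in C_c$ is
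  \begin{align*}
    \lesssim \min\{\alpha\beta I, (c \mu I)^{2/3}\} + \min\{\alpha\beta I, c\} + \mu I.
  \end{align*}
  On $C_c$ we have $h \le c^{-1/2}$. Summing geometric series and using \eqref{eq:I}, we obtain
  \begin{align*}
    \sum_c c^{-\frac12} \min\{\alpha\beta I, (c \mu I)^{\frac23}\}
      &\lesssim (\alpha\beta I)^{\frac14} (\mu I)^{\frac12}
      \lesssim \sqrt{\alpha p_\alpha} \sqrt{\beta q_\beta}\, \min\left\{ \frac\alpha\beta, \frac\beta\alpha \right\}^{\frac14}, \\
    \sum_c c^{-\frac12} \min\{\alpha\beta I, c\}
      &\lesssim (\alpha\beta I)^{\frac12}
      \lesssim (ab)^{\frac13} (\alpha\beta)^{\frac16}, \\
    \sum_{c \ge \max\{a,b\}} c^{-\frac12} \mu I
      &\lesssim (ab)^{-\frac14} (\alpha\beta)^{\frac12} I
      \lesssim (ab)^{\frac5{12}} (\alpha\beta)^{-\frac16}.
  \end{align*}
  The sum of each right-hand side over $\alpha \le a$ and $\beta \le b$ is $\lesssim \sqrt{ab}$, in the first line by Schur's test. This proves \eqref{eq:case2}.
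\end{proof}

\begin{lemma}\label{lm:box}
  Every box in $\R^n$, $n \le 3$, satisfies \eqref{R}.
\end{lemma}
\begin{proof}
  For $\Omega = \prod_{r=1}^n (0, s_r)$, let $\Gamma \defs \prod_{r=1}^n \frac{\pi}{s_r} \mathbb Z$, viewed as a subset of $\R^3$. The eigenfunctions $e_j$, $j \ge 1$, are uniformly bounded and correspond to the nonzero $\xi \in \Gamma$ modulo sign changes of the coordinates, with $\kappa_j = |\xi|^2$. If $\gamma_{jkl} \ne 0$, then $j, k, l$ have representatives $\xi, \eta, \xi + \eta$, and $(j,k,l) \in \mc R$ means $\xi \perp \eta$. After extending $f, g, h$ to $\Gamma \setminus \{0\}$, it hence suffices to bound
  \begin{align*}
    \sum_{\xi \perp \eta,\ |\xi| \le |\eta|} \frac{f(\xi) g(\eta) h(\xi + \eta)}{\Lambda(|\xi + \eta|^2)}.
  \end{align*}
  For $N \ge 0$, consider the terms with $2^N \le |\xi + \eta|^2 / \kappa_1 < 2^{N+1}$. They involve $\lesssim 2^{3N/2}$ lattice points, their denominators are $\gtrsim N + 1$, and they satisfy $2^{N-1} \le |\eta|^2 / \kappa_1 < 2^{N+1}$. By Lemma~\ref{lm:trilinear}, they contribute $\lesssim \|f\|_{\ell^2} \|g_N\|_{\ell^2} \|h_N\|_{\ell^2}$, where $g_N$ and $h_N$ are the restrictions to these shells. The shells have bounded overlap, so we can sum over $N$ by the Cauchy--Schwarz inequality.
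\end{proof}

\section{Proof of Theorem~\ref{th:large}}\label{sec:proof}
We return to the setting of Section~\ref{sec:est} and transfer the bound from Lemma~\ref{lm:res} to \eqref{eq:w}.

\begin{lemma}\label{lm:averaging}
  Assume \eqref{R} and let $K \defs K_0 + 1$ with $K_0$ as in Lemma~\ref{lm:res}. There is $M_0 \ge M_1$ such that $T_K = \infty$ for all data satisfying \eqref{eq:data} and $M \ge M_0$.
\end{lemma}
\begin{proof}
  Otherwise there is a sequence of such data, indexed by $i$, with $M^i \to \infty$ and $T^i \defs T_K < \infty$. By Lemmas~\ref{lm:local} and~\ref{lm:bounds}, each solution exists beyond $T^i$, so that
  \begin{align}\label{eq:hit}
    [w^i(\cdot, T^i)]_{7/4} = K.
  \end{align}
  The decay in Lemma~\ref{lm:bounds} then yields $T_\star$ with $T^i \le T_\star$ for all $i$. Along a subsequence, $T^i \to T \in [0,T_\star]$ and $\omega^i \to \omega$.

  Set $z_l^i(t) \defs \ure^{\uri M^i \kappa_l t} w_l^i(t)$ for $t \le T^i$ and $z^i(t) \defs z^i(T^i)$ for $t \in (T^i, T_\star]$. Multiplication by these phases preserves all the norms $[\cdot]_s$. Dropping the index $i$, we infer from \eqref{eq:w} that, for $t < T^i$,
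  \begin{align}\label{eq:filtered}
    z_l' &= -d \kappa_l z_l - d' \kappa_l \ure^{2\uri M \kappa_l t} z_l^*
    + \omega^* \sum_{j,k} \gamma_{jkl} (\kappa_j - \kappa_k) \ure^{\uri M (\kappa_l - \kappa_j + \kappa_k) t} z_j z_k^* \notag \\
    &\quad - \frac{\omega \kappa_l}{2} \sum_{j,k} \gamma_{jkl} \left( \ure^{\uri M (\kappa_l - \kappa_j - \kappa_k) t} z_j z_k - \ure^{\uri M (\kappa_l + \kappa_j + \kappa_k) t} z_j^* z_k^* \right).
  \end{align}
  Here the series are the limits of their partial sums over $j, k \le N$. They represent integrals such as $\intom w \nabla w^* \cdot \nabla e_l$, which are bounded bilinear expressions with respect to $[\cdot]_1$. Because $[z^i]_2$ is uniformly bounded, for fixed $l$ the series are bounded and differ from their partial sums by $O(\kappa_N^{-1/2})$, uniformly in $i$ and $t$.

  In particular, each component $z_l^i$ is Lipschitz continuous uniformly in $i$. By the Arzel\`a--Ascoli theorem and the bound for $[z^i]_2$, a further subsequence satisfies
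  \begin{align*}
    \sup_{t \in [0,T_\star]} [z^i(t) - z(t)]_{7/4} \to 0
  \end{align*}
  for some $z$. Fatou's lemma shows that $[z]_2$ is bounded and $\int_0^T [z]_3^2 < \infty$.

  For $t < T$, we integrate \eqref{eq:filtered} over $(0,t)$, truncate the series at $N$ and let $i \to \infty$. By the Riemann--Lebesgue lemma, all terms with a nonconstant phase disappear. The surviving terms are those in \eqref{eq:res} with $j, k \le N$. Letting $N \to \infty$, which is justified by \eqref{R}, we see that $z$ solves \eqref{eq:res} on $[0,T]$.

  Lemma~\ref{lm:res} gives $[z(T)]_{7/4} \le K_0$; if $T = 0$, this follows from $K_0 \ge R_1$. On the other hand, \eqref{eq:hit} implies $[z(T)]_{7/4} = K_0 + 1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:large}]
  Condition \eqref{R} holds either trivially or by Lemma~\ref{lm:box}. If $\ol u_0, \ol v_0 \ge M_0$, then $M \ge M_0$, and Lemma~\ref{lm:averaging} gives $\tmax = T_K = \infty$. Positivity and decay follow from Lemma~\ref{lm:bounds}, regularity and uniqueness from Lemma~\ref{lm:local}.
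\end{proof}

\section{Proof of Theorem~\ref{th:uniform}}\label{sec:uniform}
Now let $\Omega$ be smooth and assume \eqref{H2}. Constants in this section do not depend on $D_1, D_2 \in [0,1]$. We denote the norm of $(\sob k2)^2$ by $\|\cdot\|_k$, put $X_k \defs (\sob k2 \cap \sobn)^2$ for $k \in \{2,4\}$ and write \eqref{prob} as $U_t = \mc F(U)$ with $U = (u,v)$. With $U_\star \defs (u_\star, v_\star)$,
\begin{align*}
  \mc F(U_\star + Z) = \mc L Z + \mc Q(Z,Z), \qquad
  \mc L \begin{pmatrix} p \\ q \end{pmatrix}
  = \begin{pmatrix} (D_1 \Delta - \mu_1 u_\star) p + u_\star (a_1 - \Delta) q \\ (D_2 \Delta - \mu_2 v_\star) q - v_\star (a_2 - \Delta) p \end{pmatrix}.
\end{align*}
The symmetric bilinear map $\mc Q$ does not involve $D_1, D_2$. As $n \le 3$, it satisfies
\begin{align}\label{eq:Q}
  \|\mc Q(Z, \tilde Z)\|_k \lesssim \|Z\|_{k+2} \|\tilde Z\|_{k+2} \qquad \text{for $k \in \{0,2\}$}.
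\end{align}
For positive $U$, we set $\rho \defs \sqrt{v/u}$ and
\begin{align*}
  \langle (p,q), (\tilde p, \tilde q) \rangle_U \defs \intom \rho\, p \tilde p + \intom \rho^{-1} q \tilde q.
\end{align*}
Finally, $\mc J(U)$ denotes the Jacobian matrix of the kinetic terms.

\begin{lemma}\label{lm:symmetrizer}
  Let $U \in (C^2(\ol\Omega))^2$ be positive with $\partial_\nu U = 0$ on $\partial\Omega$. Then
  \begin{align*}
    \langle \mc F'(U) Z, Z \rangle_U \le \langle \mc J(U) Z, Z \rangle_U + C \|\nabla U\|_{C^1(\ol\Omega)} \|Z\|_0^2
    \qquad \text{for all $Z \in X_2$},
  \end{align*}
  where $C$ depends only on upper bounds for $\|U\|_{C^2(\ol\Omega)}$, $\frac1u$ and $\frac1v$.
\end{lemma}
\begin{proof}
  For $Z = (p,q)$,
  \begin{align*}
    \mc F'(U) Z - \mc J(U) Z =
    \begin{pmatrix} D_1 \Delta p - \nabla\cdot(u \nabla q) - \nabla\cdot(p \nabla v) \\ D_2 \Delta q + \nabla\cdot(v \nabla p) + \nabla\cdot(q \nabla u) \end{pmatrix}.
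  \end{align*}
  Since $u\rho = v\rho^{-1}$, $-v \nabla(\rho^{-1}) = u \nabla\rho$ and $\partial_\nu \rho = 0$, the two cross-diffusive terms contribute
  \begin{align*}
    \intom u \nabla q \cdot \nabla(\rho p) - \intom v \nabla p \cdot \nabla(\rho^{-1} q)
    = \intom u \nabla\rho \cdot \nabla(pq)
    = -\intom pq\, \nabla\cdot(u \nabla\rho).
  \end{align*}
  The other terms in the first component give
  \begin{align*}
    \intom \rho p \left( D_1 \Delta p - \nabla\cdot(p \nabla v) \right)
    = -D_1 \intom \rho |\nabla p|^2 + \frac12 \intom p^2 \left( D_1 \Delta\rho + \nabla\rho \cdot \nabla v - \rho \Delta v \right).
  \end{align*}
  For the second component, replace $(p, \rho, v, D_1)$ by $(q, \rho^{-1}, -u, D_2)$.
\end{proof}

The taxis terms alone make $\mc F$ elliptic, so that time derivatives control space derivatives.

\begin{lemma}\label{lm:elliptic}
  \begin{enumerate}
    \item There is $\eta_0 > 0$ such that every $U \in X_4$ with $\|U - U_\star\|_4 \le \eta_0$ satisfies $u \ge \frac{u_\star}2$, $v \ge \frac{v_\star}2$ and
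    \begin{align*}
      \|U - U_\star\|_4 \lesssim \|\mc F(U)\|_2 \lesssim \|U - U_\star\|_4, \qquad
      \|Z\|_2 \lesssim \|\mc F'(U) Z\|_0 \lesssim \|Z\|_2 \quad \text{for all $Z \in X_2$}.
    \end{align*}
    \item For $k \in \{0,2\}$, the map $\mc F \colon X_{k+2} \to (\sob k2)^2$ has a smooth local inverse $\mc G$ between neighbourhoods of $0$ and $U_\star$ which contain balls independent of $D_1, D_2$. The two inverses agree near $0$ and depend continuously on $D_1, D_2$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  On the multiples of an eigenfunction with eigenvalue $\kappa \ge 0$, the operator $\mc L$ acts as a matrix with entries of size $O(1 + \kappa)$ and determinant at least $u_\star v_\star (a_1 + \kappa)(a_2 + \kappa)$. Hence $\mc L \colon X_2 \to (\leb2)^2$ has a uniformly bounded inverse. Moreover, $\mc L Z - \mc J(U_\star) Z$ equals $\Delta Z$ multiplied by a constant matrix with determinant $D_1 D_2 + u_\star v_\star$. By elliptic regularity for the Neumann Laplacian, $\mc L \colon X_4 \to (\sob22)^2$ has a uniformly bounded inverse as well. Both assertions now follow from \eqref{eq:Q}, the second by applying the contraction principle to $Z \mapsto \mc L^{-1}(V - \mc Q(Z,Z))$ for small $V$.
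\end{proof}

The compatibility condition enters through

\begin{lemma}\label{lm:initial}
  There is $\eps_0 > 0$ such that for $D_1, D_2 \in (0,1]$ and compatible $U_0$ with $\|U_0 - U_\star\|_4 < \eps_0$, the solution from Lemma~\ref{lm:local} belongs to $C^0([0,\tmax); X_4) \cap C^2([0,\tmax); (\leb2)^2)$.
\end{lemma}
\begin{proof}
  Only $t = 0$ is at issue. Consider
  \begin{align*}
    V_t = \mc F'(\mc G(V)) V, \qquad V(0) = \mc F(U_0) \in X_2.
  \end{align*}
  The right-hand side is a smooth map from a neighbourhood of $0$ in $X_2$ to $(\leb2)^2$. Its derivative differs from $\mc F'(\mc G(V))$ by $2\mc Q(\mc G'(V)\,\cdot\,, V)$, which is bounded on $(\leb2)^2$. The operator $\mc F'(\mc G(V))$ with domain $X_2$ generates an analytic semigroup, as it is a lower-order perturbation of a normally elliptic problem (see \cite[Theorem~4.1]{Amann} and the proof of \cite[Lemma~2.1]{Fuest20}).

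  By \cite[Theorem~8.1.1]{Lunardi}, there is thus a solution $V \in C^0([0,\tau]; X_2) \cap C^1([0,\tau]; (\leb2)^2)$ for some $\tau > 0$. Then $U \defs \mc G(V)$ lies in $C^0([0,\tau]; X_4) \cap C^1([0,\tau]; X_2)$ and fulfills $\mc F'(U) U_t = V_t = \mc F'(U) V$. Hence $U_t = V = \mc F(U)$. By uniqueness of weak solutions, $U$ is the solution from Lemma~\ref{lm:local}.
\end{proof}

\begin{lemma}\label{lm:decay}
  There are $\eta, C_1, \sigma > 0$ such that every solution as in Lemma~\ref{lm:initial} with $\|U - U_\star\|_4 \le \eta$ in $[0,T]$ satisfies
  \begin{align*}
    \|U(\cdot,t) - U_\star\|_4 \le C_1 \ure^{-\sigma t} \|U_0 - U_\star\|_4 \qquad \text{for all $t \in [0,T]$}.
  \end{align*}
\end{lemma}
\begin{proof}
  Let $\eta \le \eta_0$ and $Z = (p,q) \defs U_{tt} = \mc F'(U) U_t$. Time derivatives inherit the boundary conditions. By Lemma~\ref{lm:elliptic}~(i), the quantities $\|Z\|_0$, $\|U_t\|_2$ and $\|U - U_\star\|_4$ are therefore comparable. For $t > 0$,
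  \begin{align}\label{eq:Z}
    Z_t = \mc F'(U) Z + 2\mc Q(U_t, U_t)
    \qquad \text{with} \qquad
    \|\mc Q(U_t, U_t)\|_0 \lesssim \eta \|Z\|_0.
  \end{align}
  We also have $\|U - U_\star\|_{C^2(\ol\Omega)} + \|U_t\|_{\leb\infty} \lesssim \eta$. With $c_\star \defs \sqrt{u_\star v_\star}$, Lemma~\ref{lm:symmetrizer} thus gives
  \begin{align}\label{eq:main_energy}
    \frac12 \ddt \langle Z, Z \rangle_U
    \le -c_\star \intom (\mu_1 p^2 + \mu_2 q^2) + c_\star (a_1 - a_2) \intom pq + C\eta \|Z\|_0^2.
  \end{align}

  To remove the indefinite term, let $a \defs \min\{a_1, a_2\}$ and $\rho_\star \defs \sqrt{v_\star / u_\star}$, let $\mc S \defs (a - \Delta)^{-1}$ be the Neumann resolvent, and define the symmetric, nonnegative form
  \begin{align*}
    \mc B\big( (p,q), (\tilde p, \tilde q) \big) \defs (a_2 - a) \rho_\star \intom p\, \mc S \tilde p + (a_1 - a) \rho_\star^{-1} \intom q\, \mc S \tilde q.
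  \end{align*}
  The diagonal entries of $\mc L$ contribute nonpositive terms to $\mc B(\mc L Z, Z)$. Because of
  \begin{align*}
    (a_2 - a)(a_1 - \Delta) - (a_1 - a)(a_2 - \Delta) = (a_2 - a_1)(a - \Delta),
  \end{align*}
  it follows that $\mc B(\mc L Z, Z) \le c_\star (a_2 - a_1) \intom pq$. Furthermore, $|\mc B((\mc F'(U) - \mc L) Z, Z)| \lesssim \eta \|Z\|_0^2$, since all derivatives can be moved off $Z$ and $\mc S$ maps $\leb2$ into $\sobn$. For instance,
  \begin{align*}
    \intom \nabla\cdot((u - u_\star) \nabla q)\, \mc S p = \intom q\, \nabla\cdot((u - u_\star) \nabla \mc S p).
  \end{align*}

  Together with \eqref{eq:Z} and \eqref{eq:main_energy}, this shows that $\mc E \defs \langle Z, Z \rangle_U + \mc B(Z,Z)$ fulfills
  \begin{align*}
    \frac12 \mc E' \le -\left( c_\star \min\{\mu_1, \mu_2\} - C\eta \right) \|Z\|_0^2 \qquad \text{in $(0,T)$}.
  \end{align*}
  As $\mc E$ is continuous up to $t = 0$ and comparable to $\|Z\|_0^2$, the statement follows for small $\eta$.
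\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
  Fix $\eps \in (0, \eps_0)$ with $(1 + C_1)\eps < \eta$ and so small that Lemma~\ref{lm:elliptic}~(ii) applies. If $D_1, D_2 > 0$, then Lemma~\ref{lm:decay} and continuity show that $\|U - U_\star\|_4$ never reaches $\eta$. Hence $\tmax = \infty$ by Lemma~\ref{lm:local}, and the decay estimate holds for all times.

  If $D_1 D_2 = 0$, we replace $D_i$ by $\max\{D_i, \delta\}$, denote the corresponding local inverse by $\mc G_\delta$ and use the initial data $\mc G_\delta(\mc F(U_0))$. These are compatible for the modified problem and converge to $U_0$ in $X_4$ as $\delta \searrow 0$. For small $\delta$, the resulting solutions obey the decay estimate and are uniformly Lipschitz continuous with values in $X_2$. Since $\sob42$ embeds compactly into $C^2(\ol\Omega)$, a subsequence converges in $C^0([0,T]; (C^2(\ol\Omega))^2)$ for every $T > 0$. By the equations, the time derivatives converge uniformly on these intervals too. The limit is a positive classical solution, and it inherits the decay estimate by weak lower semicontinuity.

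  Finally, let $U$ and $\tilde U$ be positive $C^{2,1}$ solutions with the same data. As $\mc F$ is quadratic, $Z \defs U - \tilde U$ solves $Z_t = \mc F'(\hat U) Z$ with $\hat U \defs \frac12(U + \tilde U)$. Lemma~\ref{lm:symmetrizer} and Gr\"onwall's inequality, applied to $\langle Z, Z \rangle_{\hat U}$, give $Z \equiv 0$.
\end{proof}

\section{Possible generalizations}
\begin{remark}
  The assumption on the domain in Theorem~\ref{th:large} was used only to verify \eqref{R}. The theorem therefore holds in every smooth, bounded domain in $\R^n$, $n \le 3$, which satisfies \eqref{R}, for instance if $\mc R$ is finite. We do not know whether it holds in all smooth domains. Also, the compactness argument in Lemma~\ref{lm:averaging} provides no explicit value of $M_0$.
\end{remark}

\begin{remark}
  Both proofs need both species to be present, since the strength of the dispersion is proportional to $\sqrt{uv}$. They do not apply to the prey-extinction states also treated in \cite{Fuest20}. For the same reason, data which nearly vanish somewhere would require new ideas.
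\end{remark}

\appendix
\section{Generic domains are nonresonant}
For Dirichlet eigenvalues, generic nonresonance is due to Privat and Sigalotti \cite{PS}, from whom we take the idea of propagating spectral relations along analytic paths of domains. Our path grows a thin finger out of the boundary.

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
  The smooth embeddings form an open subset of a Fr\'echet space, and the eigenvalues depend continuously on them. It hence suffices to show, for fixed $j, k, l \ge 1$, that
  \begin{align}\label{eq:relation}
    \kappa_j + \kappa_k = \kappa_l
  \end{align}
  cannot hold on a nonempty open set. Suppose it does. In this set, we pick an embedding minimizing the sum of the three multiplicities and call its image $\Omega$ again. By upper semicontinuity, the multiplicities are constant nearby.

  By unique continuation, $e_l$ does not vanish on all of $\partial\Omega$. We choose coordinates $x = (y, x_n)$ such that $0 \in \partial\Omega$, $e_l(0) \ne 0$ and, near $0$, the domain is given by $s \defs x_n - \phi(y) < 0$, where $\phi(0) = 0$ and $\nabla\phi(0) = 0$. Let $b \in C^\infty(\R^{n-1})$ be radial with $b(0) = 1$, strictly decreasing in the unit ball and zero outside of it. Fix a number $\hat\kappa$ exceeding the smallest eigenvalue larger than $\kappa_l$, and a small $t_0 > 0$ with $\hat\kappa t_0^2 < 1$. For small $\delta > 0$ and $t \in [0,t_0]$, let
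  \begin{align*}
    F \defs \{\, 0 \le s < t\, b(y/\delta) \,\} \quad \text{and} \quad \Omega_{\delta,t} \defs \Omega \cup F.
  \end{align*}
  Then $\Omega_{\delta,t}$ is the image of $\Omega$ under the embedding which, near $0$, adds $t\, b(y/\delta) \vartheta(s)$ to $x_n$. Here $\vartheta$ is a smooth nondecreasing cutoff with $\vartheta(0) = 1$ that vanishes for $s \le -t_0$.

  \emph{Step 1: The relation persists.}
  Integration in $s$, H\"older's inequality and the trace embedding $\sob12 \hookrightarrow L^4(\partial\Omega)$ give
  \begin{align}\label{eq:trace}
    \int_F \varphi^2 \le t^2 \int_F |\nabla\varphi|^2 + 2t \int_{|y| < \delta} \varphi^2|_{s=0}
    \quad \text{and} \quad
    \int_{|y| < \delta} \varphi^2|_{s=0} \le C \delta^{\frac{n-1}2} \|\varphi\|_{\sob12}^2
  \end{align}
  for $\varphi \in W^{1,2}(\Omega_{\delta,t})$. If the Rayleigh quotient of $\varphi$ is at most $\kappa \le \hat\kappa$, it follows that
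  \begin{align*}
    \intom |\nabla\varphi|^2 + (1 - \hat\kappa t_0^2) \int_F |\nabla\varphi|^2 \le \kappa \intom \varphi^2 + C \delta^{\frac{n-1}2} \|\varphi\|_{\sob12}^2.
  \end{align*}
  Conversely, we extend an eigenfunction $e$ of $\Omega$ to $F$ by
  \begin{align*}
    \tilde e \defs e(0) + \big( e(y, \phi(y)) - e(0) \big) (1 - s/\delta)_+.
  \end{align*}
  On $F$, which has measure $O(\delta^{n-1})$, both $\tilde e$ and $\nabla\tilde e$ are bounded, and $\nabla\tilde e$ vanishes outside a set of measure $O(\delta^n)$. By the min--max principle, $\kappa_r(\Omega_{\delta,t}) \to \kappa_r$ as $\delta \to 0$ whenever $\kappa_r < \hat\kappa$, uniformly in $t \in [0,t_0]$.

  For small $\delta$, each of $\kappa_j, \kappa_k, \kappa_l$ thus gives rise to a cluster of eigenvalues of $\Omega_{\delta,t}$ which is uniformly separated from the rest of the spectrum. By analytic perturbation theory \cite[Chapter~VII]{Kato}, the mean and the variance of each cluster are analytic in $t \in [0,t_0]$. For small $t$, the variances vanish and the means satisfy \eqref{eq:relation}. Hence, for all $t \in [0,t_0]$, each cluster is a single eigenvalue and \eqref{eq:relation} holds in $\Omega_{\delta,t}$.

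  \emph{Step 2: The shift of an eigenvalue.}
  Fix $t \in (0,t_0]$. Let $(\kappa, e)$ be one of the three eigenpairs, $\kappa^\delta$ the corresponding eigenvalue of $\Omega_{\delta,t}$ and $\psi$ the projection of $\tilde e$ onto its eigenspace. The function $\tilde e$ satisfies the weak eigenvalue equation for $\kappa$ up to an error $O(\delta^{(n-1)/2})$ in the dual of $W^{1,2}(\Omega_{\delta,t})$. The spectral gap therefore gives
  \begin{align}\label{eq:quasimode}
    \|\psi - \tilde e\|_{W^{1,2}(\Omega_{\delta,t})} = O(\delta^{\frac{n-1}2}).
  \end{align}
  Testing the equations for $\psi$ and $e$ with $\tilde e$ and $\psi$, respectively, we find
  \begin{align}\label{eq:shift}
    (\kappa^\delta - \kappa) \intom \psi e
    = \int_F \nabla\psi \cdot \nabla\tilde e - \kappa^\delta \int_F \psi \tilde e
    = -\kappa\, e(0) \int_F \psi + o(\delta^{n-1}).
  \end{align}

  In the variables $(y/\delta, s)$, the set $F$ no longer depends on $\delta$. By \eqref{eq:quasimode}, $\psi$ is bounded in $W^{1,2}$ of this set, and its transversal derivatives tend to zero. The cross sections are balls, whose measure has the form $A(s) = A_1(s/t)$ with $A_1$ decreasing. Hence every weak limit is a function $W$ of $s$ alone. The second estimate in \eqref{eq:trace}, applied to $\psi - \tilde e$, shows that $W(0) = e(0)$.

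  Next we test the equation for $\psi$ with functions $\varphi(s)$ satisfying $\varphi(0) = 0$, extended by zero to $\Omega$. In the limit, $\int_0^t A (W' \varphi' - \kappa W \varphi) = 0$, that is,
  \begin{align*}
    W = e(0) + \kappa G W, \qquad (GW)(s) \defs \int_0^s \frac1{A(s')} \left( \int_{s'}^t A W \right) \mathrm{d}s'.
  \end{align*}
  As $A$ decreases, $G$ has norm at most $t^2/2$ on $L^1((0,t); A\,\mathrm{d}s)$. Thus $W = e(0) \sum_{r \ge 0} \kappa^r G^r 1$. By scaling, $\int_0^t A\, G^r 1 = c_r t^{2r+1}$ with $c_r > 0$ depending only on $b$. Now \eqref{eq:shift} yields
  \begin{align*}
    \lim_{\delta \to 0} \frac{\kappa^\delta - \kappa}{\delta^{n-1}} = -e(0)^2 \sum_{r \ge 0} c_r t^{2r+1} \kappa^{r+1}.
  \end{align*}

  \emph{Step 3: Conclusion.}
  Inserting this into the relation from Step~1 and comparing the coefficients of the power series in $t$, we obtain
  \begin{align*}
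    \kappa_j^{r+1} e_j(0)^2 + \kappa_k^{r+1} e_k(0)^2 = \kappa_l^{r+1} e_l(0)^2 \qquad \text{for all $r \ge 0$}.
  \end{align*}
  Since $\kappa_l > \max\{\kappa_j, \kappa_k\}$ and $e_l(0) \ne 0$, this fails for large $r$.
\end{proof}

\end{document}
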